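# A type I dichotomy for the C\*-algebras of deformed preprojective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a bipartite extended Dynkin quiver with one special weight, Mellit described C\*-envelopes of corners of the deformed preprojective algebra as algebras of matrix functions on the sphere. We treat every acyclic quiver, wild ones included, and every real weight. The enveloping C\*-algebra is either a finite direct sum of matrix algebras and twisted versions of Mellit's algebras, or it is not of type I. For rational weights, in the second case it is not even nuclear. We also characterize when the algebra is nonzero, and we compute its sphere summand for all acyclic extended Dynkin quivers.

## 1. Results

Let $Q$ be a finite acyclic quiver with vertex set $Q_0$, and let $\theta\in\mathbb R^{Q_0}$. The deformed preprojective algebra $\Pi^\theta(Q)$ is the path algebra of the doubled quiver modulo
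$$\sum_{a\in Q}[a,a^*]=\sum_i\theta_ie_i.\tag{1}$$
Let $C(Q,\theta)$ be its enveloping C\*-algebra, which may be zero. It exists because (1) bounds the norms of the arrows, by induction from the sinks. The bounds are locally uniform in $\theta$.

Take a Hermitian vector bundle $W$ on $S^2$ and, at finitely many *marked points*, an orthogonal decomposition of the fibre into *blocks*. The continuous sections of $\operatorname{End}W$ that preserve the blocks form a C\*-algebra, which we call a **sphere algebra**. Points with only one block count as unmarked.

### Previous results

- Mellit [M] treats bipartite extended Dynkin quivers with the weight $\theta_i=\pm\delta_i$, where $\delta$ is the minimal imaginary root. Except at certain vertices, the envelope of $e_i\Pi^\theta e_i$ is a sphere algebra with trivial bundle.
- For star-shaped extended Dynkin graphs and arbitrary spectra, Ostrovskyi and Samoilenko [OS] proved that irreducible representations are finite-dimensional. For the classification of finite-dimensional representations in extended Dynkin type, see [RKN, Po, IPT].
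- In wild type, much is known about $n$ projections with sum $\lambda$. The possible $\lambda$ were found in [KRS]. Shulman [Sh] proved that these algebras have traces, and that they are non-nuclear for $n>6$ and certain sets of $\lambda$.
- Haiden, Katzarkov, Kontsevich and Pandit [HKKP] recently constructed $C(Q,\theta)$ for all acyclic $Q$ and proved its invariance under reflection functors.

To my knowledge, no structure theorem or nonvanishing criterion was known for general $(Q,\theta)$.

### Statements

A *module* is a finite-dimensional $\mathbb CQ$-module unless stated otherwise. Write $[M]$ for its dimension vector, $|M|$ for its dimension, and $\theta(M)=\theta\cdot[M]$. The Euler form is $\langle\ ,\ \rangle$, and $q(\gamma)=\langle\gamma,\gamma\rangle$. Put
$$h(M)=\max_{N\subseteq M}\bigl(-\theta(N)\bigr).$$
The module $M$ is *semistable* if $\theta(M)=h(M)=0$. It is *stable* if moreover $M\neq0$ and $\theta(N)>0$ for $0\ne N\subsetneq M$.

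Let $\Sigma$ be the set of dimension vectors of stable modules. Let $\Gamma$ be the quiver whose vertices are the isomorphism classes of stable modules, with $\dim\operatorname{Ext}^1(M,N)$ arrows $M\to N$. Call $x\in\mathbb R^{Q_0}$ *approximately semistable* if $\theta(x)=0$ and there are modules $E_k$ with $[E_k]/k\to x$ and $h(E_k)=o(k)$. Consider two conditions.

**(Loop)** No oriented path in $\Gamma$, even a trivial one, leads from a loop to a different loop.

**(Cone)** Every approximately semistable vector lies in the convex cone $\operatorname{cone}(\Sigma)$.

**Theorem A.** For every acyclic $Q$ and every real $\theta$, the following are equivalent.

1. $C(Q,\theta)$ is of type I.
2. All its irreducible representations are finite-dimensional.
3. It is a direct sum of at most $|Q_0|$ algebras, each a full matrix algebra or a sphere algebra.
4. (Loop) and (Cone) hold.

If $\theta$ is rational, these are also equivalent to nuclearity, and to (Loop) alone.

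When they hold, the matrix summands correspond to the stable modules lying on no oriented cycle of $\Gamma$. The sphere summands correspond to the $\delta\in\Sigma$ with $q(\delta)=0$.

**Theorem B.** $C(Q,\theta)\neq0$ if and only if $\theta$ is a limit of weights that admit a stable module. In that case $C(Q,\theta)$ has a tracial state.

Now let $Q$ be extended Dynkin, with any acyclic orientation and minimal imaginary root $\delta$. Put $\rho=\langle\,\cdot\,,\delta\rangle$. When $\theta(\delta)=0$, make the following choices.

- Let $\beta$ minimize $\theta$ among the roots with $\rho(\beta)=1$ and $0<\beta<\delta$.
- In each tube of rank $p>1$, number the simple regular modules $R_l$, $l\in\mathbb Z/p$, so that $\tau R_{l+1}=R_l$. Here $\tau$ is the Auslander–Reiten translate.
- Let $R_{k,l}$ be the indecomposable with regular composition factors $R_{k+1},\dots,R_l$, from the socle up.
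- Let $s:\mathbb Z\to\mathbb R$ be a $p$-periodic function with $s(l)-s(l-1)=\theta(R_l)$.

**Theorem C.** For such $Q$, the algebra $C(Q,\theta)$ is finite-dimensional unless $\theta(\delta)=0$ and $\theta(\beta)>0$. In that case it is the direct sum of one sphere algebra and finitely many matrix algebras, as follows.

1. $R_{k,l}$ is stable if and only if $s(k)=s(l)$ and $s(m)>s(k)$ for $k<m<l$.
2. The stable $R_{k,l}$ with $s(k)>\min s$ give the matrix summands. Those with $s(k)=\min s$ are the blocks at a point of the sphere, one point for each tube. No other points are marked.
3. For $\emptyset\ne J\subseteq Q_0$ write $\gamma_J=\sum_{i\in J}\gamma_i$. The corner of the sphere summand cut out by $\sum_{i\in J}e_i$ is the sphere algebra of rank $\delta_J$, block sizes $[R_{k,l}]_J$ (zeros omitted), and degree $\beta_J$.

Mellit's weight is $\theta=\rho$. There $s$ is constant, and we may take $\beta$ to be the simple root at the extending vertex. So every corner $e_iC(Q,\theta)e_i$ has the untwisted form that he found. For other weights the twist can be nontrivial. Section 9 gives an example, together with consequences for self-adjoint operators with scalar sum.

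## 2. Quoted results

We use standard Auslander–Reiten theory and the classification of modules over extended Dynkin quivers [DR]. The Coxeter transformation $\Phi$ satisfies $\langle\alpha,\gamma\rangle=-\langle\gamma,\Phi\alpha\rangle$. If $M$ has no projective summand, then $[\tau M]=\Phi[M]$. A module is *rigid* if it has no self-extensions; it is then determined by its dimension vector.

**(K)** [Ki; see [AG] for real weights.] Forgetting the adjoints gives a bijection between unitary classes of finite-dimensional representations of $C(Q,\theta)$ and isomorphism classes of direct sums of stable modules. Irreducible representations correspond to stable modules.

For integral $\theta$, the classes of a given dimension vector are the points of a projective GIT quotient. A module is then semistable exactly when some semi-invariant, of weight a positive multiple of $\theta$, is nonzero on it.

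Write $\hom(\alpha,\gamma)$ and $\operatorname{ext}(\alpha,\gamma)$ for the generic, hence minimal, dimensions of Hom and $\operatorname{Ext}^1$.

**(G1)** [Ka] Every dimension vector is that of a module $\bigoplus X_j$ with $\operatorname{End}X_j=\mathbb C$ and $\operatorname{Ext}^1(X_i,X_j)=0$ for $i\neq j$.

**(G2)** [S1, Thm 3.3] If $\operatorname{ext}(\alpha_i,\alpha_j)=0$ for $i<j$, then every module of dimension $\sum\alpha_i$ has a filtration with factors of dimensions $\alpha_1,\alpha_2,\dots$, from the bottom up. For a general module the factors can be taken general, because the variety of modules with an invariant flag is irreducible.

**(G3)** If $X$ is not projective, $\operatorname{End}X=\mathbb C$ and $\alpha=[X]$, then $\hom(\alpha,\alpha+\Phi\alpha)=0$.

Indeed, by [S1, Thm 6.1], $\langle\alpha',\alpha+\Phi\alpha\rangle\ge0$ for every generic subdimension vector $\alpha'$ of $\alpha$, with equality at $\alpha'=\alpha$. By [S1, Thm 5.4], $\operatorname{ext}(\alpha,\gamma)=\max_{\alpha'}(-\langle\alpha',\gamma\rangle)$. So both ext and the Euler form vanish.

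**(HR)** [HR, Lemma 4.1] If $X,Y$ are indecomposable and $\operatorname{Ext}^1(Y,X)=0$, then every nonzero map $X\to Y$ is injective or surjective.

**(P)** [GL, S2] Let $B$ be a finite-dimensional hereditary algebra, and let $U$ be a rigid indecomposable with projective resolution $0\to P_1\xrightarrow{\sigma}P_0\to U\to0$. The universal localization $B'$ of $B$ at $\sigma$ is finite-dimensional and hereditary, with one simple module fewer. Its modules, of any dimension, are the $B$-modules in
$$U^\perp=\{X:\operatorname{Hom}(U,X)=0=\operatorname{Ext}^1(U,X)\},$$
with the same Hom and $\operatorname{Ext}^1$.

If $B$ is obtained from $\mathbb CQ$ by a chain of such localizations, it is Morita equivalent to the path algebra of an acyclic quiver $Q_B$. Restricting $\theta$ to $B$-modules gives a weight on $Q_B$, again written $\theta$.

**(CB)** For such $B$, the pushout of rings $B*_{\mathbb CQ}\Pi^\theta(Q)$ is Morita equivalent to $\Pi^\theta(Q_B)$. This combines two results of Crawley-Boevey [CB]: pseudoflat epimorphisms, such as these localizations, induce pushouts of deformed preprojective algebras, and the construction is Morita invariant.

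**(PI)** [CBH, EG] If $Q$ is extended Dynkin and $\theta(\delta)=0$, then $\Pi^\theta(Q)$ is a finite module over its centre.

**(SW)** [D, 11.1.6] Let $D_0$ be a C\*-subalgebra of a type I algebra $D$. If the irreducible representations of $D$ remain irreducible and pairwise inequivalent on $D_0$, then $D_0=D$.

Finally, type I algebras are nuclear, and every representation of a nuclear algebra has injective commutant.

## 3. A local model

The next lemma is an operator-valued version of the quadratic normal form for moment maps [AMM].

**Lemma 1.** Let $M_1,\dots,M_m$ be distinct stable modules. There is $\varepsilon>0$ with the following property. Let $K_j$ be Hilbert spaces. For the arrows $b:M_j\to M_l$ of $\Gamma$, let $z_b:K_j\to K_l$ be operators with $\|z_b\|\le\varepsilon$ and $\sum[z_b,z_b^*]=0$.

Then $C(Q,\theta)$ has a representation $\pi_z$ on $H=\bigoplus M_j\otimes K_j$ whose commutant is
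$$\Bigl\{\bigoplus1\otimes Y_j:\ \bigoplus Y_j\text{ commutes with all }z_b,z_b^*\Bigr\}.$$
The construction is continuous in $z$ and compatible with direct sums.

*Proof.* Make each $M_j$ a \*-representation by (K), and let $x_a$ be the resulting operators on $H$. Put $D_a=[x_a,\cdot\,]$ and $\bar D_a=[x_a^*,\cdot\,]$. On
$$B(H)=\bigoplus_{j,l}\operatorname{Hom}_{\mathbb C}(M_j,M_l)\otimes B(K_j,K_l)$$
these maps act on the first factors, where they are Hilbert–Schmidt adjoints of each other. In particular, all estimates below are independent of the $K_j$.

Let $\mathbb E$ be the projection onto $\bigoplus1\otimes B(K_j)$ given by the normalized traces on the diagonal terms. Then $\mathbb ED_a=\mathbb E\bar D_a=0$, so we can integrate by parts under $\mathbb E$.

Let $\mathcal B$ be the commutant of the $e_i$. By (1), on $\mathcal B$ we have
$$\Delta:=\sum\bar D_aD_a=\sum D_a\bar D_a.$$
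The map $\Delta$ commutes with taking adjoints. It is invertible on $\mathcal B\cap\ker\mathbb E$, because the only module maps among the $M_j$ are scalars.

Identify $\operatorname{Ext}^1(M_j,M_l)$ with the space of tuples $v_a:(M_j)_{s(a)}\to(M_l)_{t(a)}$ satisfying $\sum\bar D_av_a=0$. Here $s(a)$ and $t(a)$ are the source and target of $a$. Choose orthonormal bases $v^b$, and put $\xi_a=\sum_bv_a^b\otimes z_b$. Then
$$\sum\bar D_a\xi_a=0,\qquad\mathbb E\sum[\xi_a,\xi_a^*]=0.$$
The second identity holds because its $j$-th component is $|M_j|^{-1}$ times that of $\sum[z_b,z_b^*]$.

For self-adjoint $u\in\mathcal B\cap\ker\mathbb E$, put $y_a=\xi_a+D_au$. Then $y_a^*=\xi_a^*-\bar D_au$, and
$$\sum\bar D_ay_a=\Delta u,\qquad\sum D_ay_a^*=-\Delta u.\tag{2}$$
Hence the operators $x_a+y_a$ satisfy (1) exactly when
$$2\Delta u=\sum[y_a,y_a^*].\tag{3}$$
The right side always lies in $\ker\mathbb E$. Indeed, integration by parts gives
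$$\mathbb E\sum[\xi_a,\bar D_au]=0,\qquad\mathbb E\sum[D_au,y_a^*]=\mathbb E[u,\Delta u]=0.$$
For small $\varepsilon$, the map $u\mapsto\frac12\Delta^{-1}\sum[y_a,y_a^*]$ is a contraction of the ball $\|u\|\le\varepsilon$. Its unique fixed point defines $\pi_z$. This gives continuity and compatibility with direct sums.

Let $Y$ commute with $\pi_z$. Write $Y=Y'+Y''$ with $Y'=\mathbb EY$. By (2), the terms involving $Y'$ cancel in
$$0=\sum\bigl(\bar D_a[x_a+y_a,Y]+D_a[x_a^*+y_a^*,Y]\bigr)=2\Delta Y''+O(\varepsilon\|Y''\|).$$
So $Y''=0$ for small $\varepsilon$. Thus $Y=Y'$ commutes with all $y_a,y_a^*$. By (2) it commutes with $u$, hence with $\xi_a,\xi_a^*$, hence with $z_b,z_b^*$.

Conversely, a unitary $\bigoplus1\otimes Y_j$ that commutes with all $\xi_a$ commutes with $u$, by uniqueness of the fixed point. ∎

**Lemma 2.** If $C(Q,\theta)$ is nuclear, then (Loop) holds.

*Proof.* We use a hyponormal weighted shift, in the spirit of [W]. Choose self-adjoint $W_1,W_2$ on a Hilbert space $L$ that generate the free group factor $L(F_2)$, with spectra in $[1,2]$ and $[3,4]$. Put $W_n=6-1/n$ for $n\ge3$. On $K=\ell^2(\mathbb N)\otimes L$ define
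$$T(f_n\otimes v)=f_{n+1}\otimes W_nv.$$
Then $T^*T-TT^*=P^2$ with $P$ positive and injective. The polar decomposition of $T$ shows that $\{T,T^*\}'=1\otimes\{W_1,W_2\}'$. This algebra is not injective.

Suppose (Loop) fails, and choose the path without repeated vertices. Put $K$ at each of its vertices. Put $T^*$ on the first loop, $P$ on each arrow of the path, $T$ on the last loop, and $0$ on all other arrows. Then $\sum[z_b,z_b^*]=0$.

Let $(Y_j)$ commute with all $z_b,z_b^*$. Along each arrow of the path, $Y_j$ commutes with $P^2$, and so $Y_{j+1}P=PY_j=Y_jP$. Hence all $Y_j$ are equal, and the commutant is $\{T,T^*\}'$. After rescaling $z$, Lemma 1 contradicts nuclearity. ∎

## 4. Consequences of (Loop)

A *cycle* is the vertex set of a simple oriented cycle of $\Gamma$, possibly a loop. Its *class* is the sum of its dimension vectors. A stable module is *isolated* if it lies on no cycle. Call $\delta\in\Sigma$ *isotropic* if $q(\delta)=0$. Let $\Sigma_0$ consist of the isotropic vectors and the dimension vectors of the isolated modules.

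**Lemma 3.** Assume (Loop).

1. If $\delta$ is isotropic and $\gamma\in\Sigma$, then $\langle\delta,\gamma\rangle\le0$ and $\langle\gamma,\delta\rangle\le0$. Equality holds if $\gamma$ is isotropic.
2. The class of a cycle is isotropic, and there are no further arrows among its vertices. Distinct cycles are disjoint.
3. The relation "$\alpha\ne\alpha'$ and $\langle\alpha,\alpha'\rangle<0$" on $\Sigma_0$ is acyclic. The set $\Sigma_0$ is linearly independent, and $\Sigma$ is finite.
4. Suppose $x\in\operatorname{cone}(\Sigma)$ satisfies $\langle\gamma,x\rangle\le0$ and $\langle x,\gamma\rangle\le0$ for all $\gamma\in\Sigma$. Then $x$ is a nonnegative combination of isotropic vectors.
5. A direct sum of stable modules whose dimension vector is an isotropic $\delta\in\Sigma$ is the multiplicity-free sum over a cycle.

*Proof.* For distinct stable modules, $\langle M,N\rangle=-\dim\operatorname{Ext}^1(M,N)$. The number of loops at $M$ is $1-q([M])$. So (Loop) gives $q\in\{0,1\}$ on $\Sigma$.

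(1) Stability is an open condition, and the orbit of a stable module of dimension $\delta$ has codimension one. So there are infinitely many such modules. Represent $\delta$ and $\gamma$ by distinct stable modules to get the inequalities. If both carry loops, (Loop) forbids arrows between them.

(2) Let $Z$ be a cycle of class $\gamma$. Apply Lemma 1 with $K_j=\mathbb C$, with $z_b=\varepsilon$ along the cycle and $0$ elsewhere. The representation is irreducible, so $\gamma\in\Sigma$. Now $q(\gamma)$ is $|Z|$ minus the number of arrows within $Z$. Hence $q(\gamma)=0$ and there are no further arrows.

Let $Z'$ be a cycle of class $\gamma'$. In $0=\langle\gamma,\gamma'\rangle=\sum_{N\in Z'}\langle\gamma,N\rangle$ all terms are $\le0$, so all vanish. Thus no arrow goes from $Z$ to $Z'\setminus Z$. If the cycles meet, this forces $Z'\subseteq Z$, and by symmetry $Z'=Z$.

(3) An oriented cycle of the relation would give a cycle in $\Gamma$ of length at least two. Its vertices are not isolated, so they carry loops. This contradicts disjointness.

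Also $\operatorname{ext}(\alpha,\alpha)=0$ for $\alpha\in\Sigma_0$. So any finite subset of $\Sigma_0$ can be ordered with $\operatorname{ext}(\alpha_i,\alpha_j)=0$ for $i\le j$. By (G2), for integers $m_i\ge0$, a general module of dimension $\sum m_i\alpha_i$ is semistable, with $m_i$ stable factors of dimension $\alpha_i$. By Jordan–Hölder, the sum determines the $m_i$. This proves linear independence.

Every other element of $\Sigma$ is bounded by the class of a cycle, so $\Sigma$ is finite.

(4) By repeatedly subtracting multiples of classes of cycles, write $x=x_0+\sum m_j[M_j]$. Here $x_0$ is a nonnegative combination of isotropic vectors, all $m_j>0$, and the distinct stable modules $M_j$ contain no cycle.

If some $M_j$ is present, take a maximal path among them, from $M$ to $M'$. Then $\langle\sum m_j[M_j],M\rangle>0$ and $\langle M',\sum m_j[M_j]\rangle>0$. By hypothesis there must be isotropic $\delta,\delta'$ with $\langle\delta,M\rangle<0$ and $\langle M',\delta'\rangle<0$. Representing $\delta,\delta'$ by distinct stable modules contradicts (Loop).

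(5) Let the module be $M=\bigoplus M_j^{m_j}$. By (1),
$$0\ge\langle M_j,\delta\rangle=m_j-\sum_lm_l\dim\operatorname{Ext}^1(M_j,M_l).$$
So each $M_j$ has an arrow to some $M_l$, and the $M_j$ contain a cycle, say of class $\gamma$. Choose a stable $X$ of dimension $\gamma$ different from all $M_j$. Since $\langle\gamma,\delta\rangle=0$, we get $\operatorname{Ext}^1(X,M)=0$. Hence $\operatorname{ext}(\gamma,\delta-\gamma)=0$.

By (G2), a stable module of dimension $\delta$ has a submodule of dimension $\gamma$. As $\theta(\gamma)=0$, this forces $\gamma=\delta$. ∎

## 5. Traces

**Lemma 4.** Let $x\ne0$ be approximately semistable. Then $\theta$ is a limit of weights admitting a stable module, and $C(Q,\theta)$ has a positive trace with $\operatorname{tr}(e_i)=x_i$. If $C(Q,\theta)$ is of type I, then $x\in\operatorname{cone}(\Sigma)$.

*Proof.* Refine the Harder–Narasimhan filtration of $E_k$ for the slope $\mu(G)=\theta(G)/|G|$. Each factor $G$ is then stable for the weight $\theta-\mu(G)(1,\dots,1)$, and the factors of negative slope form a submodule. Hence
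$$\sum_G|\mu(G)|\,|G|\le2h(E_k)+\theta(E_k)=o(k).$$
Choose $\varepsilon_k\to0$ so that the factors with $|\mu(G)|>\varepsilon_k$ have total dimension $o(k)$. Let $G_k$ be the direct sum of the other factors. Then $[G_k]/k\to x$, which gives the first claim.

By (K), the $G_k$ carry inner products for which the arrows are uniformly bounded and (1) holds up to $\varepsilon_k$ in norm. This gives a homomorphism
$$C(Q,\theta)\to\prod\operatorname{End}_{\mathbb C}G_k\Big/\bigoplus\operatorname{End}_{\mathbb C}G_k.$$
As in [Sh], an ultralimit of $\operatorname{Tr}/k$ gives the required trace.

Suppose the algebra is of type I. The trace generates a finite type I von Neumann algebra, that is, a product of algebras $M_m(C(X_m))$. Let $\ell$ be a linear form that is nonnegative on $\Sigma$. Every point of $X_m$ gives a finite-dimensional representation of $C(Q,\theta)$. So $\sum\ell_ie_i$ has nonnegative centre-valued trace, and $\ell(x)\ge0$.

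By Lemmas 2 and 3, $\Sigma$ is finite. Its cone is therefore closed, and so contains $x$. ∎

## 6. Infinite-dimensional representations

Define four classes of modules:

- $\overline{\mathcal T}$: all quotients have $\theta\le0$;
- $\mathcal T$: all nonzero quotients have $\theta<0$;
- $\overline{\mathcal F}$: all submodules have $\theta\ge0$;
- $\mathcal F$: all nonzero submodules have $\theta>0$.

Then $(\overline{\mathcal T},\mathcal F)$ and $(\mathcal T,\overline{\mathcal F})$ are torsion pairs [BKT, §3.1].

Call $\theta$ **reduced** if there is no nonzero $U\in\overline{\mathcal T}$ with $\operatorname{Ext}^1(U,\overline{\mathcal T})=0$, and no nonzero $U\in\overline{\mathcal F}$ with $\operatorname{Ext}^1(\overline{\mathcal F},U)=0$. Reducing stability along rigid modules is a familiar idea for finite-dimensional modules; see for example [As]. We apply it to Hilbert space representations.

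**Proposition 5.** Let $H$ be an infinite-dimensional irreducible representation of $C(Q,\theta)$. There is a chain of localizations $\mathbb CQ\to\dots\to B\neq0$ as in (P) with the following properties.

1. The weight $\theta$ is reduced on $Q_B$.
2. Approximately semistable vectors for $B$ are approximately semistable for $Q$. Each of (Loop) and (Cone) passes from $Q$ to $Q_B$.
3. At least one connected component of $Q_B$ is not an extended Dynkin quiver with $\theta(\delta)=0$.

*Proof.* In any \*-representation, let $p$ be a finite-rank projection commuting with the $e_i$. Taking traces in (1) gives
$$\sum_i\theta_i\operatorname{rank}(pe_i)=\sum_a\bigl(\|pa(1-p)\|_2^2-\|(1-p)ap\|_2^2\bigr).\tag{4}$$
This has two consequences.

(i) *Every nonzero finite-dimensional $\mathbb CQ$-submodule of $H$ has $\theta>0$.* By (4) it has $\theta\ge0$. Equality would make it invariant under the adjoints, contradicting irreducibility.

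(ii) *Every finite-dimensional quotient of $H$, even by a non-closed submodule, has $\theta\le0$.* Otherwise there is a nonzero module map $H\to N$ with $N\in\mathcal F$. Module maps $H\to N$ are the linear functionals annihilating the image of the bounded operator
$$\partial:\bigoplus_aN_{t(a)}^\vee\otimes H_{s(a)}\to\bigoplus_iN_i^\vee\otimes H_i,\qquad\phi\otimes v\mapsto\phi\otimes av-\phi a\otimes v.$$
So $\partial$ is not surjective, and $\partial^*$ is not bounded below. In a Hilbert space ultrapower $H^\omega$, the operator $\partial^*$ therefore has a kernel. This gives a nonzero bounded module map $f:H^\omega\to N$. Applying (4) to the projection onto $(\ker f)^\perp$ gives $\theta(\operatorname{im}f)\le0$, contrary to $N\in\mathcal F$.

*The reduction step.* Suppose the action of $\mathbb CQ$ on $H$ has been extended to an action of $B$ by bounded operators. Suppose also that, among $B$-modules, there is an indecomposable $U\in\overline{\mathcal T}$ with $\operatorname{Ext}^1(U,\overline{\mathcal T})=0$. Then $U$ is rigid and $\tau U\in\mathcal F$.

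By (i), $\operatorname{Hom}_B(U,H)=0$. The Auslander–Reiten formula holds for an arbitrary second argument, so (ii) gives
$$\operatorname{Ext}^1_B(U,H)^\vee=\operatorname{Hom}_B(H,\tau U)=0.$$
Thus $H$ is a module over the localization $B'$ of (P). The action is bounded, because the bounded bijection $\operatorname{Hom}_B(\sigma,H)$ has a bounded inverse.

Let $N\in U^\perp$ be finite-dimensional, and let $N'\subseteq N$ be any $B$-submodule minimizing $\theta$. Then $N'\in\overline{\mathcal T}$, so $\operatorname{Ext}^1(U,N')=0$. Also $\operatorname{Hom}(U,N')=0$, so $N'\in U^\perp$. Hence $h(N)$ and the stability of $N$ are the same over $B'$ and over $B$. So (Loop) passes to $B'$, and approximately semistable vectors for $B'$ are such for $B$.

Let $x$ be approximately semistable for $B'$, so that $\langle U,x\rangle=0$. Every stable $B$-module $M$ has $\langle U,M\rangle\ge0$, with equality only if $M\in U^\perp$. So any expression of $x$ as a positive combination of stable modules involves only $B'$-modules. Thus (Cone) passes to $B'$.

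If instead the condition on $\overline{\mathcal F}$ fails, apply this step to the continuous dual of $H$, which is an irreducible representation of $C(Q^{\rm op},-\theta)$, and dualize back.

Each step lowers the number of simple modules, so the process stops. The final $B$ is nonzero because $H\ne0$. This proves (1) and (2).

The space $H$ is a module over $B*_{\mathbb CQ}\Pi^\theta(Q)$. If (3) failed, this ring would satisfy a multilinear polynomial identity, by (CB) and (PI). The image of $\Pi^\theta(Q)$ is weakly dense in the algebra of all bounded operators on $H$, which would then satisfy the same identity. This is impossible since $\dim H=\infty$. ∎

**Proposition 6.** Let $\theta$ be a reduced weight on a nonempty acyclic quiver. Define $d$ by
$$\theta=-\langle d,\cdot\,\rangle=\langle\,\cdot\,,\Phi d\rangle,$$
and put $x=d+\Phi d$.

1. Preprojective modules lie in $\overline{\mathcal F}$, and preinjective modules lie in $\overline{\mathcal T}$.
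2. All coordinates of $x$ are positive, and $x$ is approximately semistable. If $\theta$ is rational, then $x\in\operatorname{cone}(\Sigma)$.
3. If (Loop) holds and $x\in\operatorname{cone}(\Sigma)$, then every component of the quiver is extended Dynkin with $\theta(\delta)=0$.

*Proof.* (1) Quotients of injectives are injective, and $\overline{\mathcal F}$ contains no nonzero injective. So the indecomposable injectives $I_i$ lie in $\mathcal T$. Dually, the projectives $P_i$ lie in $\mathcal F$. In particular
$$d_i=-\theta(I_i)>0,\qquad(\Phi d)_i=\theta(P_i)>0.$$

Let $M\in\overline{\mathcal T}$; it has no projective summand. Let $N\in\mathcal F$ be the torsion-free quotient of $\tau M$; it has no injective summand. Since $\tau^{-1}$ is right exact, $U=\tau^{-1}N$ is a quotient of $M$, so $U\in\overline{\mathcal T}$. As $\tau U=N\in\mathcal F$, we have $\operatorname{Ext}^1(U,\overline{\mathcal T})=0$. Hence $U=0$ and $N=0$.

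Thus $\tau\overline{\mathcal T}\subseteq\overline{\mathcal T}$, and dually $\tau^{-1}\overline{\mathcal F}\subseteq\overline{\mathcal F}$. This proves (1). It also gives
$$\langle M,d\rangle=\theta(\tau M)\le0\quad(M\in\overline{\mathcal T}),\qquad\langle\Phi d,M\rangle=-\theta(\tau^{-1}M)\le0\quad(M\in\overline{\mathcal F}).\tag{5}$$

(2) Let $V_k=\bigoplus X_j$ be as in (G1), of dimension vector $\lfloor kd\rfloor$. Let $r_k$ be the number of rigid summands, counted with multiplicity. We claim that $r_k=o(k)$.

At most $|V_k|/L$ summands have dimension greater than $L$, and only finitely many rigid modules have dimension at most $L$. So if the claim fails, a fixed rigid $U$ occurs at least $\varepsilon k$ times for infinitely many $k$, with $\varepsilon>0$. For these $k$,
$$\operatorname{Ext}^1(V_k,U)=0=\operatorname{Ext}^1(U,V_k).$$
The first equality gives $\langle V_k,U''\rangle\ge0$ for every quotient $U''$ of $U$. In the limit, $U\in\overline{\mathcal T}$. The second gives $\langle U,d\rangle\ge\varepsilon$. This contradicts (5) and proves the claim.

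Delete the projective summands of $V_k$. Its dimension vector is still $v_k=kd+o(k)$.

Suppose $i\ne j$ and $\operatorname{Hom}(X_i,X_j)\ne0$. If $|X_i|\le|X_j|$, then by (HR) every nonzero map is injective. Evaluating at a fixed nonzero vector gives $\dim\operatorname{Hom}(X_i,X_j)\le|X_j|$. Moreover $X_i$ is rigid, since $\operatorname{Ext}^1(X_j,X_i)$ surjects onto $\operatorname{Ext}^1(X_i,X_i)$. Dually, if $|X_i|>|X_j|$, the dimension is at most $|X_i|$ and $X_j$ is rigid. Therefore
$$\sum_{i\ne j}\dim\operatorname{Hom}(X_i,X_j)\le2r_k|V_k|.$$

Put $\alpha_j=[X_j]$. For $i\ne j$ we have $\operatorname{Hom}(X_i,\tau X_j)=\operatorname{Ext}^1(X_j,X_i)^\vee=0$. So $\hom(\alpha_i,\alpha_j+\Phi\alpha_j)\le\dim\operatorname{Hom}(X_i,X_j)$. For $i=j$ the left side vanishes by (G3). Summing,
$$\hom(v_k,v_k+\Phi v_k)\le2r_k|V_k|=o(k^2).\tag{6}$$

Let $E_k$ be a general module of dimension $v_k+\Phi v_k$. For every submodule $N\subseteq E_k$, the number $\langle v_k,N\rangle$ is at most the left side of (6). Since $|N|=O(k)$, we get $\langle d,N\rangle\le o(k)$ uniformly in $N$. So $h(E_k)=o(k)$. Also $[E_k]/k\to x$ and $\theta(x)=-q(d)+q(\Phi d)=0$. Hence $x$ is approximately semistable.

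If $\theta$ is rational, choose $k$ with $kd$ integral. Then a single rigid summand of $V_k$ already contradicts (5), so $r_k=0$. By (6), $E_k$ is semistable of dimension $kx$.

(3) For stable $M$, (5) gives
$$\langle M,x\rangle=\theta(\tau M)\le0,\qquad\langle x,M\rangle=-\theta(\tau^{-1}M)\le0.$$
By Lemma 3(4), $x$ is a nonnegative combination of isotropic vectors. As $x$ has full support, every component of the quiver supports an isotropic vector.

Let $X$ be stable with $[X]$ isotropic. By Lemma 3(1), $\theta(\tau X)=\langle X,x\rangle=0$. Since $\tau X\in\overline{\mathcal T}$, it is semistable. Let $N$ be a stable quotient of $\tau X$. Then $\tau^{-1}N$ is a nonzero quotient of $X$ lying in $\overline{\mathcal F}$, so it equals $X$. Hence $\tau X=N$ is stable.

So $\Phi$ permutes the finite nonempty set of isotropic vectors of each component. Their sum is nonzero, nonnegative and fixed by $\Phi$, so it lies in the radical of $q$. A connected quiver with such a vector is extended Dynkin, and the vector is a multiple of $\delta$. As $\theta$ vanishes on it, $\theta(\delta)=0$. ∎

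## 7. Proofs of Theorems A and B

**Proof of Theorem B.** Suppose weights $\theta_k\to\theta$ admit stable modules $G_k$. As in Lemma 4, $C(Q,\theta)$ maps unitally to $\prod\operatorname{End}_{\mathbb C}G_k/\bigoplus\operatorname{End}_{\mathbb C}G_k$. So it is nonzero and has a tracial state.

Conversely, take an irreducible representation of $C(Q,\theta)$. If it is finite-dimensional, use (K). Otherwise Propositions 5 and 6(2) give a nonzero approximately semistable vector, and Lemma 4 applies. ∎

**Proof of Theorem A.** The implications (3)⇒(2)⇒(1) are clear. Lemmas 2 and 4 give (1)⇒(4).

Assume (4), or assume (Loop) with $\theta$ rational. If there were an infinite-dimensional irreducible representation, Proposition 6 applied to $Q_B$ would contradict Proposition 5(3). So (2) holds. With Lemma 2, this also proves the assertion about rational weights.

It remains to deduce (3) from (2) and (Loop).

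*The sphere.* Fix an isotropic $\delta\in\Sigma$. Let $\mathcal M$ be the compact space of unitary classes of \*-representations of dimension vector $\delta$. Choose an integral weight with the same sign as $\theta$ on every integer vector $0\le\gamma\le\delta$. By (K), $\mathcal M$ maps continuously and bijectively, hence homeomorphically, onto the GIT quotient for that weight.

This quotient is normal, projective and unirational, of dimension $1-q(\delta)=1$. So $\mathcal M\cong\mathbb P^1=S^2$. By Lemma 3(5), its points are the cycles of class $\delta$. Mark the finitely many points that are not stable.

*Local families.* At a cycle of length $m\ge1$, apply Lemma 1 with $K_j=\mathbb C$ and
$$z=(w,|w|,\dots,|w|),\qquad w\in\mathbb C,\quad|w|<\varepsilon.$$
The representations with $w\ne0$ are irreducible. Different $w$ give inequivalent representations: apply Lemma 1 to their direct sum, and note that the product $w|w|^{m-1}$ around the cycle determines $w$. By invariance of domain, we obtain a continuous family of \*-representations over an open disc around each point of $\mathcal M$. Only the centre of the disc can be marked.

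*Gluing.* Overlaps of these discs consist of stable points. There the compact group $G=\bigl(\prod U(\delta_i)\bigr)/U(1)$ acts freely on the \*-representations. So the local families differ by a continuous $G$-valued cocycle. The resulting $G$-bundle lifts to $\prod U(\delta_i)$, because $H^3(S^2,\mathbb Z)=0$.

We obtain a Hermitian bundle $W=\bigoplus W_i$ on $\mathcal M$ carrying a continuous family of \*-representations. This is a homomorphism from $C(Q,\theta)$ to a sphere algebra $\mathfrak S_\delta$, whose blocks at a marked point are its stable summands.

*The isomorphism.* Consider
$$C(Q,\theta)\longrightarrow\bigoplus_{M\text{ isolated}}\operatorname{End}_{\mathbb C}M\ \oplus\bigoplus_{\delta\text{ isotropic}}\mathfrak S_\delta.$$
By Lemma 3(3) there are at most $|Q_0|$ summands. The irreducible representations of a sphere algebra are the evaluations on one block at one point. By Lemma 3(2), each stable module is isolated or lies on exactly one cycle.

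So the irreducible representations of the target correspond bijectively to the stable modules. The map is injective by (2), and surjective by (SW). ∎

## 8. The twist, and the proof of Theorem C

**Proposition 7.** A sphere algebra is classified up to isomorphism by:

- the rank $n$ of $W$;
- the multiset of partitions of $n$ at the marked points;
- the class of $\deg W$ modulo $g$, up to sign, where $g$ is the greatest common divisor of $n$ and all block sizes.

*Proof.* Bundles on $S^2$ are classified by rank and degree. Homeomorphisms move the marked points arbitrarily and can change the sign of the degree. Unitary bundle automorphisms move the decompositions.

Let $P$ be a block projection at a marked point $w=0$; at an unmarked point take $P=1$. Reglue $W$ on a punctured disc by $(w/|w|)P+(1-P)$. This changes the degree by $\pm\operatorname{rank}P$. It does not change the algebra, since this unitary commutes with the allowed values at $0$. So the listed data determine the algebra.

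Conversely, an isomorphism induces a homeomorphism of the spectra $S^2$ of the centres. After pulling back by it, the isomorphism is $C(S^2)$-linear, so the partitions agree. Remove a nonempty finite set containing the marked points. Line bundles on the complement are trivial, so there the isomorphism is conjugation by a unitary $u:W\to W'$.

Near a removed point, choose trivializations in which the induced isomorphism of the fibre algebra $N$ is the identity. Then $u(w)bu(w)^*\to b$ for all $b\in N$. So $u(w)$ approaches the torus of block-scalar unitaries. The winding number of $\det u$ around the point is thus an integer combination of block sizes. Summing over the removed points gives $\deg W\equiv\deg W'\pmod g$. ∎

The general trivialization statement in [M, §7] misses this invariant, because the commutant of a block algebra in $SU(n)$ need not be connected. By Theorem C, the invariant vanishes for Mellit's weight.

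**Proof of Theorem C.**

*Step 1: the algebra is of type I.* Suppose there is an infinite-dimensional irreducible representation, and take $B$ from Proposition 5. Its form $q$ is positive semidefinite, so the components of $Q_B$ are Dynkin or extended Dynkin.

We apply Proposition 6(1). A Dynkin component would put a nonzero injective in $\overline{\mathcal F}$, which is impossible. On an extended Dynkin component, $[P_i]+m\delta$ is preprojective and $[I_i]+m\delta$ is preinjective for all $m\ge0$, so $\theta(\delta)=0$. This contradicts Proposition 5(3).

Hence Theorem A applies. The only possible isotropic vector is $\delta$, since no module of dimension $m\delta$ with $m>1$ has endomorphism ring $\mathbb C$. If $\delta\notin\Sigma$, the algebra is finite-dimensional.

*Step 2: the stable modules.* Assume $\theta(\delta)=0$ and put $r=\theta(\beta)$. Let $P$ and $I$ be the indecomposables of dimensions $\beta$ and $\delta-\beta$. They are preprojective and preinjective, respectively, so $\operatorname{Ext}^1(P,I)=0$. By (G2), $\delta\in\Sigma$ forces $r>0$.

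Suppose $r>0$, and consider the finite root system in $\mathbb Z^{Q_0}/\mathbb Z\delta$. The regular roots span the hyperplane $\rho=0$. Choose simple roots on which $\rho\ge0$. Exactly one of them has $\rho\ne0$, and its value is $1$ because $\rho(\beta)=1$.

The positive part of the simple Lie algebra graded by $\rho$ is then generated in degree one. So every root with $\rho=k>0$ is a sum of $k$ roots with $\rho=1$. Consequently
$$\theta\ge r\text{ on nonzero preprojectives},\qquad\theta\le-r\text{ on nonzero preinjectives}.\tag{7}$$

Thus stable modules are regular, and their stability can be tested on regular submodules. In an indecomposable regular module these form a chain. This proves (1), and shows that homogeneous simple regular modules are stable. So $\delta\in\Sigma$.

A cycle lies in a single tube and has class $\delta$. The vectors $[R_l]$ of a tube are linearly independent with sum $\delta$. So the intervals $(k,l]$ of the cycle partition $\mathbb Z/p$, and their endpoints are exactly the minima of $s$. Conversely, the intervals between consecutive minima form a cycle, because adjacent intervals have nonsplit extensions. This proves (2).

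*Step 3: a family of degree $\beta$.* We have $\operatorname{Hom}(P,I)=0$ and $\dim\operatorname{Ext}^1(I,P)=2$. On $\mathbb P^1=\mathbb P\operatorname{Ext}^1(I,P)$, take the universal extension
$$0\to P\otimes\mathcal O(1)\to\mathcal V\to I\otimes\mathcal O\to0.$$
Then $\deg\mathcal V_i=\beta_i$. The fibres are pairwise non-isomorphic, since an isomorphism preserves $P$ and acts on $P$ and $I$ by scalars.

The fibres are also semistable. Let $N$ be a submodule of a fibre, with image $\bar N\subseteq I$, so that $\theta(N)=\theta(N\cap P)+\theta(\bar N)$. We use (7).

- If $\bar N\ne I$, then $\theta(\bar N)=-r-\theta(I/\bar N)\ge0$, and $\theta(N\cap P)\ge0$.
- If $\bar N=I$, then $N\cap P\ne0$ because the extension does not split. So $\theta(N)\ge r-r=0$.

By (G2), a general module of dimension $\delta$ is a fibre of $\mathcal V$. So the induced morphism $\mathbb P^1\to\mathcal M$ is birational, hence an isomorphism.

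*Step 4: comparison with $W$.* Remove a nonempty finite set containing the marked points. On the complement, $\operatorname{Hom}_{\mathbb CQ}(\mathcal V,W)$ is a trivial line bundle. A nowhere vanishing section is a continuous isomorphism of families $\varphi:\mathcal V\to W$.

At a removed point, let $\nu\in\mathbb Z^{Q_0}$ be the vector of winding numbers of the $\det\varphi_i$, in local trivializations. Let $M_1,\dots,M_m$ be the cycle at this point, in cyclic order. We claim that $\nu\in\sum\mathbb Z[M_j]$.

Let $\chi$ be an integral weight for which all $M_j$ are stable. Both central fibres are $\chi$-semistable. Taking powers and a linear combination, we find one semi-invariant $f$, of weight $k\chi$ with $k>0$, that is nonzero on both. On the punctured disc,
$$f(W_w)=\prod_i\det\varphi_i(w)^{k\chi_i}\,f(\mathcal V_w).$$
Both values of $f$ extend continuously and without zeros across the centre. Hence $\chi\cdot\nu=0$.

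These $\chi$ are the integer points of a nonempty open cone in the annihilator of the $[M_j]$. So $\nu=\sum c_j[M_j]$ with real $c_j$. Now $c_j-c_{j+1}=\langle M_j,\nu\rangle$ is an integer, and $\delta=\sum[M_j]$ is primitive. So all $c_j$ are integers, as claimed.

Up to sign, the sum of the vectors $\nu$ is $(\deg W_i-\beta_i)_i$. Hence $\sum_{i\in J}\deg W_i\equiv\beta_J$ modulo the integer $g$ of the corner. Proposition 7 gives (3). ∎

## 9. Self-adjoint operators with scalar sum

Let $\Lambda_1,\dots,\Lambda_n\subset\mathbb R$ be finite nonempty sets, and let $\lambda\in\mathbb R$. Let $\mathcal P$ be the universal unital C\*-algebra generated by self-adjoint $x_j$ with spectrum in $\Lambda_j$ and $\sum x_j=\lambda$. Mellit's four motivating algebras are of this form.

After translation, $\Lambda_j=\{0=\alpha_{j0}<\dots<\alpha_{jk_j}\}$. Take the star quiver with arms of lengths $k_j$, oriented towards the centre $c$. Put $\theta_c=\lambda$ and $\theta_{jl}=\alpha_{j,l-1}-\alpha_{jl}$. The algebraic corner $e_c\Pi^\theta e_c$ has the presentation above [M, §1].

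Every representation of this corner extends to $\Pi^\theta$. Take $H_{jl}$ to be the spectral subspace of $x_j$ for $[\alpha_{jl},\infty)$, and let the arrow $H_{jl}\to H_{j,l-1}$ be $(x_j-\alpha_{j,l-1})^{1/2}$. Hence
$$\mathcal P=e_cC(Q,\theta)e_c.$$
This corner is full, because (1) makes $a^*a$ invertible at the source of each arrow $a$.

**Corollary D.**

1. Either $\mathcal P$ is a finite direct sum of matrix algebras and sphere algebras, or it is not of type I. For rational data, in the second case it is not nuclear.
2. The relations have a solution on a nonzero Hilbert space if and only if, for every $\varepsilon>0$, there are Hermitian matrices $x_j$ with spectra in $\Lambda_j$ and $\|\sum x_j-\lambda\|<\varepsilon$.
3. The algebra of $n$ projections with sum $\lambda$ is non-nuclear for every $n\ge5$ and every rational $\lambda$ with $\lambda^2-n\lambda+n<0$.

*Proof.* Type I and nuclearity are Morita invariant, so (1) follows from Theorem A.

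For (2), Theorem B gives matrix solutions for arbitrarily close data. Moving their eigenvalues back to the $\Lambda_j$ gives approximate solutions. Conversely, approximate solutions give an exact one in a quotient $\prod M_{n_k}/\bigoplus M_{n_k}$.

For (3), a finite-dimensional representation exists by [KRS]. Suppose the algebra is nuclear. Then (Loop) holds and $\Sigma_0\neq\emptyset$. Take an orbit of the symmetric group $S_n$ in $\Sigma_0$. The acyclic relation of Lemma 3(3) has a sink on this orbit, so by symmetry it is empty there. The sum of the orbit therefore has $q\ge0$.

But this sum is symmetric and killed by $\theta$, so it is a positive multiple of $(n;\lambda,\dots,\lambda)$. That vector has $q=n(\lambda^2-n\lambda+n)<0$, a contradiction. ∎

**Example.** Consider four projections with $\sum t_jp_j=1$. Assume $0<t_1\le\dots\le t_4<1$, $\sum t_j=2$, and $t_i+t_j\neq1$ for $i\ne j$.

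The simple regular modules in the three tubes of rank two have $\theta=1-t_i-t_j\ne0$. So there are no marked points and no matrix summands. The roots $0<\beta<\delta$ with $\rho(\beta)=1$ have either $\beta_c=1$ and $\theta(\beta)=1-t_j$, or $\beta_c=2$ and $\theta(\beta)=t_j$. Theorem C gives
$$\mathcal P\cong\begin{cases}C(S^2,M_2(\mathbb C))&\text{if }t_1+t_4<1,\\[2pt]\text{continuous sections of }\operatorname{End}(\mathcal O\oplus\mathcal O(1))&\text{if }t_1+t_4>1.\end{cases}$$
By Proposition 7, these two algebras are not isomorphic.
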